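\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\I}{{\textstyle\int}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Two theorems on the Eisenstein ideal]{Short proofs of two theorems on the Eisenstein ideal over function fields}
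\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G09, 11G18, 11F12}
\keywords{Drinfeld modular curves; Eisenstein ideal; Component group; Modular symbols.}

\begin{abstract}
Papikian and Wei showed that, for a level of degree $3$, the Hecke algebra modulo the Eisenstein ideal is the component group at infinity of the Drinfeld modular Jacobian. We derive this from a single identity for modular symbols. We also reprove, using one modular unit, their theorem that the characteristic is an Eisenstein prime number whenever the square of a prime properly divides the level.
\end{abstract}

\maketitle

\section{Introduction}

Mazur's theory of the Eisenstein ideal \cite{Mazur} was carried over to Drinfeld modular curves of prime level by Tamagawa \cite{Tamagawa} and P\'al \cite{Pal}. Papikian and Wei then turned to composite levels \cite{PW15, PW}. The purpose of this paper is to give simpler proofs of the two principal theorems of \cite{PW}.

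Let $A=\F_q[T]$, with fraction field $F$ of characteristic $p$. We identify a non-zero ideal of $A$ with its monic generator and put $|a|=q^{\deg a}$. For a level $\fn$, let $\cH_0(\fn,\Z)$ be the group of $\Z$-valued cuspidal harmonic cochains for $\Gamma_0(\fn)$. Let $\T(\fn)$ be the ring of its endomorphisms generated by all Hecke operators, including those at primes dividing $\fn$. The \textit{Eisenstein ideal} $\fE(\fn)\subseteq\T(\fn)$ is generated by $T_\fp-|\fp|-1$ for the primes $\fp\nmid\fn$. A module or an element killed by $\fE(\fn)$ is called \textit{Eisenstein}. The prime divisors of the order of the finite ring $\T(\fn)/\fE(\fn)$ are the \textit{Eisenstein prime numbers} for $\fn$.

Write $J_0(\fn)$ for the Jacobian of the Drinfeld modular curve $X_0(\fn)$, and $\Phi_\infty(\fn)$ for the component group of its N\'eron model at the infinite place of $F$. In Sections \ref{sHecke} and \ref{sEis} we prove:

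\begin{thm}[{\cite[Thm.~1.2]{PW}}]\label{thmA}
If $\deg\fn=3$, then $\Phi_\infty(\fn)\cong\T(\fn)/\fE(\fn)$ as $\T(\fn)$-modules. In particular, $\Phi_\infty(\fn)$ is Eisenstein.
\end{thm}

The original proof treats the five factorization types of $\fn$ separately, one of them in \cite{PW15}. It computes $\Phi_\infty(\fn)$, shows that this group is Eisenstein by means of cuspidal divisors or explicit congruences with Eisenstein series, and bounds the order of $\T(\fn)/\fE(\fn)$ from above. We keep one step of that proof, the presentation of $\Phi_\infty(\fn)$ as a quotient $\T(\fn)/I$, and show directly that $I=\fE(\fn)$. The tool is the winding identity \eqref{eqWind} for the operator $T_d$. Linear $d$ gives the presentation, prime $d$ gives $\fE(\fn)\subseteq I$, and $d$ of degree at most $2$ gives $I\subseteq\fE(\fn)$. We need no Fourier expansions, Eisenstein series, cuspidal groups or regular models, and we compute the order of neither group. One level, $T^3-T$ over $\F_3$, takes a few extra lines.

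\begin{rem}
The winding homomorphism is due to Mazur \cite[II.18]{Mazur}. Its function field version, including the division by $q-1$, is found in the work of P\'al \cite[\S4]{PalRankTwo} and Armana \cite[\S8]{Armana}. For \emph{prime} cubic level, Armana \cite[Prop.~8.2]{Armana} shows that it sends the elements $T_x-q-1$, $\deg x=1$, to a basis of the cuspidal modular symbols. This is the closest precedent for our argument. The main additional point is Lemma \ref{lemQuad}, which handles the linear factors of the level.
\end{rem}

In Section \ref{sChar} we prove the following form of \cite[Thm.~1.9]{PW}. The original statement asserts an order divisible by $p$.

\begin{thm}\label{thmB}
Let $\fp$ be a prime such that $\fp^2\mid\fn$ and $\fn\neq\fp^2$. Then $X_0(\fn)$ has an $F$-rational cuspidal divisor of degree $0$ whose class in $J_0(\fn)$ is Eisenstein of order exactly $|\fp|$. Hence $|\fp|$ divides $\#\T(\fn)/\fE(\fn)$, and $p$ is an Eisenstein prime number for $\fn$.
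\end{thm}

The divisor is $|\fp|^{-1}\dv\bigl(\Delta(\fp z)/\Delta(\fn z/\fp)\bigr)$, where $\Delta$ is the Drinfeld discriminant. This one construction replaces three arguments in \cite[\S8]{PW}: component groups at a finite place for the level $\fp^2\fq$, a modular unit for the level $\fp^3$, and rigid uniformization to pass to multiples of these levels.

\begin{rem}
The idea of obtaining $p$-torsion from a quotient of discriminants which is not a $p$-th power is taken from the case $\fp^3$ in \cite{PW}. Ho \cite[\S3.1]{Ho1} applies it at level $\fp^r$ to the same quotient as ours, and determines the whole rational cuspidal divisor class group of that level. For modular units of general level see \cite{Discriminant, Ho2}.
\end{rem}

\section{Preliminaries}\label{sPrelim}

The facts in this section are standard and hold for every level. We abbreviate $\Gamma=\Gamma_0(\fn)$, $\cH=\cH_0(\fn,\Z)$, $\T=\T(\fn)$ and $\fE=\fE(\fn)$.

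\subsection{Harmonic cochains}
Let $\sT$ be the Bruhat--Tits tree of $\mathrm{PGL}_2(F_\infty)$ and let $G=\Gamma\backslash\sT$. Let $v_i$ be the vertex of $\sT$ given by $\mat{T^i}{0}{0}{1}$, and $e_i$ the edge from $v_i$ to $v_{i+1}$. By \cite[II.1.6]{Serre}, the half-line $e_0,e_1,\dots$, which tends to $\infty\in\PP^1(F)$, is a fundamental domain for $\GL_2(A)$. The stabilizer of $v_0$ is $\GL_2(\F_q)$. The stabilizer of $e_i$ for $i\geq0$, and of $v_i$ for $i\geq1$, is
\[
B_i=\left\{\mat{\alpha}{b}{0}{\delta}\ \middle|\ \alpha,\delta\in\F_q^\times,\ b\in A,\ \deg b\leq i\right\}.
\]
Taking bottom rows identifies $\Gamma\backslash\GL_2(A)$ with $\PP^1(A/\fn)$. If $\gamma\in\GL_2(A)$ has bottom row $(c,d)$, we write $(c:d)_i$ and $[c:d]_i$ for the images of $\gamma v_i$ and $\gamma e_i$ in $G$, and say that they have \textit{type} $i$. Thus the vertices and edges of type $i$ are the orbits of the corresponding stabilizers on $\PP^1(A/\fn)$.

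An element of $\cH$ is a finitely supported $\Z$-valued function $f$ on these edges such that
\begin{equation}\label{eqHarm}
\begin{aligned}
f[c:d]_0&=-\sum_{\alpha\in\F_q}f[d-\alpha c:c]_0,\\
f[c:d]_{i+1}&=\sum_{\alpha\in\F_q}f[c:d+\alpha T^{i+1}c]_i .
\end{aligned}
\end{equation}
The edges occurring in these two relations are the edges at the vertices $(c:d)_0$ and $(c:d)_{i+1}$, respectively. We also view $f$ as an alternating $\Gamma$-invariant function on the oriented edges of $\sT$.

\subsection{Hecke operators}
For monic $d$ one has $f|T_d=\sum f\circ\mat{a}{b}{0}{c}$, where $a,c$ are monic, $ac=d$, $\gcd(a,\fn)=1$ and $\deg b<\deg c$. Let $\sigma(d)$ be the number of terms. The $T_d$ commute and are multiplicative in coprime indices. They obey the same recursion at prime powers as the numbers $\sigma(d)$, so
\begin{equation}\label{eqSigma}
T_d-\sigma(d)\in\fE\qquad\text{if }\gcd(d,\fn)=1.
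\end{equation}
We let $\T$ act on $\cH^*=\Hom(\cH,\Z)$ by $(t\varphi)(f)=\varphi(f|t)$.

\subsection{The component group}
A possibly infinite chain $C=\sum n_e e$ on $G$ defines $\I C\in\cH^*$ by $f\mapsto\sum n_ef(e)$. Grothendieck's description of the component group is the exact sequence
\begin{equation}\label{eqGroth}
0\longrightarrow H_1(G,\Z)\xrightarrow{\ \int\ }\cH^*\longrightarrow\Phi_\infty(\fn)\longrightarrow0,
\end{equation}
in which the surjection is $\T$-linear. See \cite[Cor.~2.11]{Analytical} and \cite[\S9]{GR}. It is often stated with $\cH$ as its first term and the Petersson product in place of $\I$. The two forms correspond under the isomorphism $H_1(G,\Z)\cong\cH$ of \cite{GN}.

\subsection{Modular symbols}
For $r,s\in\PP^1(F)$, let $\{r,s\}$ be the chain on $G$ traced by the geodesic of $\sT$ from $r$ to $s$; cf.\ \cite{Teitelbaum}. Clearly $\{r,s\}+\{s,s'\}=\{r,s'\}$, and $\{\gamma r,\gamma s\}=\{r,s\}$ for $\gamma\in\Gamma$. Moreover $\{r,\gamma r\}\in H_1(G,\Z)$ for $\gamma\in\Gamma$, because the paths from $r$ to $v_0$ and from $\gamma v_0$ to $\gamma r$ cancel in $G$.

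Put $R(c:d)=\sum_{i\geq0}[c:d]_i$. Cutting the geodesic from $0$ to $\infty$ at $v_0$ and translating it gives
\begin{equation}\label{eqManin}
\{b/d,\,a/c\}=R(c:d)-R(d:c)\qquad\text{for }\mat{a}{b}{c}{d}\in\GL_2(A).
\end{equation}

\section{The Hecke algebra of cubic level}\label{sHecke}

In this section and the next, $\deg\fn=3$. The letters $x,y,z$ denote monic linear polynomials. We call $x$ \textit{good}, \textit{simple} or \textit{multiple} according as its exponent in $\fn$ is $0$, $1$ or larger. Define the monic quadratic $m_x$ by $\fn-xm_x\in\F_q$.

\subsection{The quotient graph}
The graphs $G$ for cubic levels were found by Gekeler \cite{Kleinem}. We derive them all at once, by the method of \cite{GN}.

\begin{prop}\label{propGraph}
The graph $G$ is obtained by attaching half-lines to the following paths from $Z=(1:T)_0$ to $Z'=(1:T^2)_1$, which meet only at their endpoints:
\begin{align*}
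P_\infty&=[1:T]_0+[1:0]_1-[1:T^2]_1,\\
P_x&=[x:1]_0=[1:m_x]_0&&(x\text{ good}),\\
P_x&=[x:1]_0-[x:m_x]_0+[1:m_x]_0&&(x\text{ simple}).
\end{align*}
Each $f\in\cH$ vanishes on the half-lines. Its values along a path with three edges have the form $a,\ (q-1)a,\ a$.
\end{prop}

\begin{figure}[h]
\begin{tikzpicture}[>=stealth, semithick, v/.style={circle,fill,inner sep=1.3pt}]
\node[v,label=left:{$Z$}] (Z) at (0,0) {};
\node[v,label=right:{$Z'$}] (W) at (8,0) {};
\node[v] (a) at (2.5,1.1) {};
\node[v] (b) at (5.5,1.1) {};
\node[v] (c) at (2.5,-1.1) {};
\node[v] (d) at (5.5,-1.1) {};
\draw[->] (Z) -- node[above left] {$[1:T]_0$} (a);
\draw[->] (a) -- node[above] {$[1:0]_1$} (b);
\draw[->] (W) -- node[above right] {$[1:T^2]_1$} (b);
\draw[->] (Z) -- node[above] {$[x:1]_0$} (W);
\draw[->] (Z) -- node[below left] {$[y:1]_0$} (c);
\draw[->] (d) -- node[below] {$[y:m_y]_0$} (c);
\draw[->] (d) -- node[below right] {$[1:m_y]_0$} (W);
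\end{tikzpicture}
\caption{The paths $P_\infty$, $P_x$ ($x$ good) and $P_y$ ($y$ simple)}
\end{figure}

\begin{proof}
Every point of $\PP^1(A/\fn)$ is $(g:d)$ for a unique monic $g\mid\fn$ and a unique class $d$ modulo $\fn/g$ prime to $\gcd(g,\fn/g)$. The group $B_i$ fixes $g$ and acts by $d\mapsto\alpha d+bg$, where $\alpha\in\F_q^\times$ and $\deg b\leq i$. For $i\geq2$ this leaves one orbit for each $g$. For $i=0,1$ the orbits are:
\[
\begin{array}{l|l|l}
&\text{type }0&\text{type }1\\ \hline
\deg g\geq2&[g:1]_0&[g:1]_1\\
g=x&[x:1]_0,\ \text{and }[x:m_x]_0\text{ if $x$ is simple}&[x:1]_1\\
g=1&[1:0]_0,\ [1:T]_0,\ [1:m_x]_0\text{ for all }x&[1:0]_1,\ [1:T^2]_1
\end{array}
\]
In the last row, the $m_x$ represent the monic quadratics modulo constants. In the middle row, the $B_0$-orbits in the plane $A/m_x$ are the line $\F_qx$ and its complement, and the line is allowed only when $x$ is simple. So for simple $x\nmid d$,
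\begin{equation}\label{eqLine}
[x:d]_0=\begin{cases}[x:m_x]_0&\text{if }d\in\F_qx+Am_x,\\ [x:1]_0&\text{otherwise.}\end{cases}
\end{equation}

It remains to find the vertices of type $0$. We list their edges using \eqref{eqHarm}.
\begin{itemize}
\item At $Z$ the edges are $[1:T]_0$ and all $[x:1]_0$. For good $x$ we have $[x:1]_0=[1:m_x]_0$, as $xm_x$ is a non-zero constant modulo $\fn$.
\item At $(0:1)_0$ they are $[\fn:1]_0$ and $[1:0]_0$.
\item At $(m_x:1)_0$, for $x\mid\fn$, they are $[m_x:1]_0$ and the $[1-\alpha m_x:m_x]_0$. The latter equals $[1:m_x]_0$ unless $x\mid1-\alpha m_x$, in which case it equals $[x:m_x]_0$. This happens for one $\alpha$ if $x$ is simple, and for none if $x$ is multiple.
\end{itemize}
Each edge of type $0$ occurs at exactly one of these vertices, so the list is complete and we obtain the stated paths. The edges not on the paths form one half-line for each $g$. Here $[1:0]_0$ begins the half-line of $g=\fn$, the edge $[1:m_x]_0$ with $x$ multiple begins that of $g=m_x$, and every other edge belongs to the half-line of its own $g$.

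An element $f\in\cH$ vanishes far out on a half-line, hence on all of it by \eqref{eqHarm}. At the inner vertices of the paths, \eqref{eqHarm} now reads
\begin{align*}
(q-1)f[1:T]_0&=f[1:0]_1=-(q-1)f[1:T^2]_1,\\
(q-1)f[x:1]_0&=-f[x:m_x]_0=(q-1)f[1:m_x]_0.\qedhere
\end{align*}
\end{proof}

Define $\ell,\lambda_x\in\cH^*$ by $\ell(f)=f[1:T]_0$ and $\lambda_x(f)=f[x:1]_0$. The proposition shows that $\I R(g:d)=0$ for $g\mid\fn$ of degree at least $2$, and that
\begin{equation}\label{eqRays}
\begin{gathered}
\I R(1:0)=(q-1)\ell,\qquad \I R(1:x)=q\ell,\qquad \I R(1:m_x)=\lambda_x-\ell,\\
\I R(x:1)=\lambda_x\quad(x\mid\fn),\qquad \I R(x:m_x)=(1-q)\lambda_x\quad(x\text{ simple}).
\end{gathered}
\end{equation}

\subsection{The winding identity}
For monic $d$ put $w_d=\sum\{0,b/c\}$, the sum being over monic $b,c$ with $c\mid d$, $\gcd(d/c,\fn)=1$ and $\deg b<\deg c$.

\begin{lem}
For every monic $d$,
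\begin{equation}\label{eqWind}
(T_d-\sigma(d))\,\ell=\I w_d.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqManin} and \eqref{eqRays}, $\I\{\infty,0\}=(q-1)\ell$. The matrix $\mat{a}{b}{0}{c}$ carries the geodesic from $\infty$ to $0$ to the one from $\infty$ to $b/c$, and $\{\infty,b/c\}=\{\infty,0\}+\{0,b/c\}$. The last term vanishes for $b=0$. It is unchanged when $b$ is multiplied by $\alpha\in\F_q^\times$, since $\mat{\alpha}{0}{0}{1}\in\Gamma$. Summing over the matrices which define $T_d$ therefore gives $q-1$ times \eqref{eqWind}, and $\cH^*$ is torsion-free.
\end{proof}

The next statement is proved in \cite[\S4]{PW} with Fourier coefficients.

\begin{prop}\label{propFree}
We have $T_x\ell=\lambda_x$ for all $x$, and $t\mapsto t\ell$ is an isomorphism $\T\to\cH^*$.
\end{prop}

\begin{proof}
Apply \eqref{eqWind} to $w_x=\{0,1/x\}=R(x:1)-R(1:x)$. If $x\mid\fn$, then $\sigma(x)=q$ and $\I w_x=\lambda_x-q\ell$. If $x$ is good, then $\sigma(x)=q+1$ and $R(x:1)=R(1:m_x)$, so $\I w_x=\lambda_x-(q+1)\ell$. Either way $T_x\ell=\lambda_x$.

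The group $\cH$ is cut out by linear equations from the $\Z$-valued functions on the edges of the paths, so it is a direct summand of that group of functions. Hence evaluations at these edges generate $\cH^*$. Each of them is an integer multiple of $\ell$ or of some $\lambda_x$, so $\T\ell=\cH^*$. If $t\ell=0$, then $t$ kills $\T\ell=\cH^*$, so $t=0$.
\end{proof}

\section{The Eisenstein ideal of cubic level}\label{sEis}

Identify $\cH^*$ with $\T$ by Proposition \ref{propFree}, so that $\ell=1$ and $\lambda_x=T_x$. By \eqref{eqGroth}, the image $I$ of $H_1(G,\Z)$ is an ideal, and $\Phi_\infty(\fn)\cong\T/I$ as $\T$-modules. By Proposition \ref{propGraph}, the cycles $P_x-P_\infty$ form a basis of $H_1(G,\Z)$, so $I$ is spanned by the elements
\[
\eta_x=\I(P_x-P_\infty)=\begin{cases}T_x-(q+1)&(x\text{ good}),\\ (q+1)(T_x-1)&(x\text{ simple}).\end{cases}
\]
If $d$ is prime to $\fn$, then every fraction $b/c$ occurring in $w_d$ is $\Gamma$-equivalent to $0$. Hence $w_d\in H_1(G,\Z)$, and \eqref{eqWind} gives $T_d-\sigma(d)\in I$. Thus
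\[
\fE\subseteq I.
\]
For good $x$ we have $\eta_x\in\fE$ by definition. Theorem \ref{thmA} will follow once we know this for simple $x$ too.

\begin{lem}\label{lemQuad}
Let $d$ be a monic quadratic prime to $\fn$. Then $\fE$ contains the sum of the $\eta_y$ over all simple $y$ with $d\equiv m_y\pmod y$.
\end{lem}

\begin{proof}
Write $w_d=\sum k_y(P_y-P_\infty)$, so that $k_y$ is the coefficient of the edge $[y:1]_0$ in $w_d$. Then $\sum k_y\eta_y\in\fE$ by \eqref{eqSigma} and \eqref{eqWind}, and the good $y$ may be dropped from this sum.

Let $y$ be simple. The edge $[y:1]_0$ can occur in $R(c:c')$ only if $\gcd(c,\fn)=y$. So it does not occur in a term $\{0,1/c\}=R(c:1)-R(1:c)$ with $c\mid d$. The other terms of $w_d$ are $\{0,b/d\}$ with $b$ linear and $b\nmid d$. For such $b$, write $d=bb'+\beta$ with $b'$ monic linear and $\beta\in\F_q^\times$. Passing through $1/b'$ and using \eqref{eqManin},
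\begin{equation}\label{eqCF}
\{0,b/d\}=R(b':1)-R(1:b')+R(d:b')-R(b':d).
\end{equation}
Only $b'=y$ contributes to $k_y$, and it arises from exactly one $b$, the quotient of $d$ on division by $y$. So $k_y$ is the coefficient of $[y:1]_0$ in $R(y:1)-R(y:d)$. By \eqref{eqLine}, this is $1$ if $d-m_y\in\F_qy$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $x$ be simple and $\alpha\in\F_q^\times$. Then $d=m_x+\alpha x$ is prime to $\fn$, and $\eta_x$ occurs in the sum of Lemma \ref{lemQuad}. If $x$ is the only simple linear factor of $\fn$, we are done. Otherwise $\fn=xyz$ with distinct factors. Then $\eta_y$ occurs exactly when $\alpha=z-y$, and $\eta_z$ exactly when $\alpha=y-z$. If $q>3$, we can avoid both values, and again $\eta_x\in\fE$.

There remains $q=3$, $\fn=xyz=T^3-T$. Relation \eqref{eqHarm} at $Z$ says that $T_x+T_y+T_z=-1$. For $m=xy=z^2-1$, formulas \eqref{eqManin} and \eqref{eqCF} give
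\[
w_m=w_x+w_y+w_z+R(m:1)-R(1:m)+R(m:z)-R(z:m).
\]
By \eqref{eqRays} and \eqref{eqWind} this means $T_m-9=-10-(T_z-1)+2T_z$, that is, $T_xT_y=T_z$. The choice $\alpha=z-y$ shows that $\eta_x+\eta_y=-4(T_z+3)$ lies in $\fE$. By symmetry,
\[
4T_x\equiv4T_y\equiv4T_z\equiv-12\pmod\fE.
\]
Adding these congruences gives $36\equiv4$. Therefore $4T_z=4T_xT_y\equiv-12T_y\equiv36\equiv4$. So $\eta_z\in\fE$, and likewise $\eta_x,\eta_y\in\fE$.
\end{proof}

\begin{rem}
The group structures listed in \cite[\S1]{PW} can be read off. Suppose there are $k$ good and $s$ simple linear polynomials, and put $N=1+s+k(q+1)$. The $T_x$ with $x$ not multiple generate $\T$, so they form a basis by comparing ranks in \eqref{eqGroth}, and their sum is $-1$. Dividing by the $\eta_x$ gives $\Z/N\Z$ if $s=0$, and $(\Z/(q+1)\Z)^{s-1}\oplus\Z/(q+1)N\Z$ if $s>0$.
\end{rem}

\section{The characteristic and non square-free levels}\label{sChar}

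Now $\fn$ has any degree, and $z$ is the variable on the Drinfeld half-plane $\Omega=\C_\infty-F_\infty$. We use the following basic facts; see \cite{Coefficients}. The function $t(z)=\sum_{a\in A}(z-a)^{-1}$ is the reciprocal of the exponential of the lattice $A$. Hence $t'=-t^2$, and $t(az+\beta)$ is a power series of order $|a|$ in $t$ for $0\neq a\in A$ and $\beta\in F$. The power $t^{q-1}$ is a local parameter at the unique cusp of $X_0(1)$. The discriminant $\Delta$ is a modular form of weight $q^2-1$ for $\GL_2(A)$, has no zeros on $\Omega$, and has order $q-1$ in $t$.

For monic $d\mid\fn$, the map $z\mapsto dz$ induces a degeneracy morphism $X_0(\fn)\to X_0(1)$ defined over $F$. Let $D_d$ be the pullback of the cusp under this morphism. The next lemma is the usual calculation of orders at the cusps; cf.\ \cite[\S3]{Discriminant} and \cite[\S4]{Ho2}.

\begin{lem}\label{lemCusp}
For monic $d,d'\mid\fn$, the function $\Delta(dz)/\Delta(d'z)$ on $X_0(\fn)$ has divisor $D_d-D_{d'}$. Every multiplicity in $D_d$ is divisible by $|\gcd(d,\fn/d)|$.
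\end{lem}

\begin{proof}
Consider the cusp $\gamma\infty$, where $\gamma\in\GL_2(A)$ has bottom row $(c,c')$. Put $g=\gcd(d,c)$ and $k=\fn/\gcd(\fn,c^2)$. We have $\mat{d}{0}{0}{1}\gamma\in\GL_2(A)\mat{g}{b}{0}{d/g}$ for some $b\in A$. So $d\cdot\gamma z$ is $\GL_2(A)$-equivalent to $z_d=g(gz+b)/d$, and $\Delta(d\cdot\gamma z)$ is a constant times $(cz+c')^{q^2-1}\Delta(z_d)$. The multiplicity of $D_d$ at our cusp is the order there of $t(z_d)^{q-1}$, which is also that of $\Delta(z_d)$. This proves the first claim.

Let $v$ be the valuation at a prime of $A$. If $v(c)\geq v(d)$, then $v(g^2k/d)\geq v(d)$. Otherwise $v(g^2k/d)=v(c^2k/d)\geq v(\fn/d)$. So $g^2k/d$ is a polynomial divisible by $\gcd(d,\fn/d)$. The stabilizer of $\infty$ in $\gamma^{-1}\Gamma\gamma$ acts by affine maps with linear part in $\F_q^\times$, and its translations are those by $kA$. A local parameter at the cusp therefore has order $h$ in $t(z/k)$ for some $h\mid q-1$. The multiplicity of $D_d$ is then $\frac{q-1}{h}\,|g^2k/d|$.
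\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $\fm=\fn/\fp$. By hypothesis $\fp\mid\fm$ and $|\fp|<|\fm|$. Lemma \ref{lemCusp} shows that $\Theta(z)=\Delta(\fp z)/\Delta(\fm z)$ satisfies
\[
\dv\Theta=D_\fp-D_\fm=|\fp|\,D
\]
for a cuspidal divisor $D$ of degree $0$. The cusps are defined over a Galois extension of $F$ \cite[Thm.~4.6]{Invariants}, and $D_\fp-D_\fm$ is Galois invariant. Hence $D$ is rational over $F$.

Let $\fq\nmid\fn$ be prime, and let $M$ run over the $|\fq|+1$ matrices defining $T_\fq$. The quotient $\prod_M\Delta(Mz)/\Delta(z)^{|\fq|+1}$ is a rational function on $X_0(1)$ with no zero or pole away from the single cusp, so it is constant. For $d\mid\fn$, the points $d\cdot Mz$ are, modulo $A$, a permutation of the points $M(dz)$. Hence $\prod_M\Theta(Mz)=\Theta(z)^{|\fq|+1}$. Taking divisors gives $T_\fq D=(|\fq|+1)D$, so the class of $D$ is Eisenstein.

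The order of this class divides $|\fp|$. If it were smaller, $(|\fp|/p)D$ would be principal. Then $\Theta$ would be a $p$-th power in $\C_\infty(X_0(\fn))$, and $\Theta'=0$. But $L=\Delta'/\Delta=-(q-1)t+O(t^2)$ has order $1$ in $t$, and
\[
\Theta'/\Theta=\fp\,L(\fp z)-\fm\,L(\fm z).
\]
The two terms have different orders $|\fp|$ and $|\fm|$ in $t$, so $\Theta'\neq0$. Thus the class of $D$ has order $|\fp|$.

Finally, the integer $\#\T/\fE$ lies in $\fE$. It therefore kills the class of $D$, and so is divisible by $|\fp|$.
\end{proof}

\end{document}
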